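\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mR}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Nul}{\mathcal N}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Wave operators with threshold eigenvalues]{A short proof of the $L^p$ bounds for wave operators of higher order Schr\"odinger operators with threshold eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R^n$, $n>2m$, have an eigenvalue but no resonance at zero, and suppose that the moments of $V\psi$ of order less than $k_0$ vanish for each zero energy eigenfunction $\psi$. Erdo\u{g}an, Green and LaMaster proved that the low energy part of the wave operators is bounded on $L^p$ for $1\le p<\frac{n}{2m-k_0}$ if $k_0<2m$, for $1\le p<\infty$ if $k_0=2m$, and for $1\le p\le\infty$ if $k_0=2m+1$. We give a short, self-contained proof. On each dyadic frequency shell we solve the Lippmann--Schwinger equation, by one Neumann series, for functions with values in the Wiener algebra of the shell. The resolvent is never differentiated in the energy, and all dimensions are treated at once. The argument needs only $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>n$.
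\end{abstract}

\maketitle

\section{Introduction}

Let $m\in\mathbb N$ and $n>2m$. This note concerns the equation
\[
i\psi_t=(-\Delta)^m\psi+V\psi,\qquad x\in\R^n,
\]
with a real potential obeying $|V(x)|\les\la x\ra^{-\beta}$. Here $\la x\ra=(1+|x|^2)^{1/2}$, and $\les$ denotes inequality up to a constant factor. Put $H_0=(-\Delta)^m$ and $H=H_0+V$. The wave operators
\[
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are complete \cite{Ag}, and $f(H)P_{ac}(H)=W_\pm f(H_0)W_\pm^*$. An $L^p$ bound for $W_\pm$ therefore carries estimates for functions of $H_0$ over to $H$.

Complex conjugation exchanges $W_+$ and $W_-$, so we consider only $W_+$. In the conventions of \cite{EGL2}, its stationary representation is
\[
W_+u=u-\frac1{2\pi i}\int_0^\infty\mR_V^+(\lambda)V[\mR_0^+(\lambda)-\mR_0^-(\lambda)]u\,d\lambda,
\]
where $\mR_0^\pm(\lambda)=(H_0-\lambda\mp i0)^{-1}$ and $\mR_V^+(\lambda)=(H-\lambda-i0)^{-1}$. Iterating the resolvent identity splits the integral into finitely many Born terms, a high energy remainder, and the low energy remainder
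\[
W_{low,\kappa}u=\frac1{2\pi i}\int_0^\infty\chi(\lambda)(\mR_0^+V)^\kappa\mR_V^+(V\mR_0^+)^\kappa V[\mR_0^+-\mR_0^-]u\,d\lambda.
\]
Here $\chi$ is a smooth cut-off to a neighborhood of zero, and all resolvents are evaluated at $\lambda$. Only $W_{low,\kappa}$ is affected by a threshold eigenvalue.

Let $G=H_0^{-1}$ be convolution with $c_{n,m}|x|^{2m-n}$, and let
\[
\Nul=\{\psi\in L^\infty(\R^n):\psi+GV\psi=0\}.
\]
If $\beta>n$, each $\psi\in\Nul$ solves $H\psi=0$ and is $O(\la x\ra^{2m-n})$. A nonzero element of $\Nul$ is thus an eigenfunction or a resonance. We use the absence of resonances, which is automatic when $n>4m$, only in the form $\Nul\subset L^2$.

\begin{theorem}\label{thm:main}
Let $n>2m\ge2$, and let $k_0$ be an integer with $0\le k_0\le2m+1$ and $2k_0>4m-n$. Let $V$ be real with $|V(x)|\les\la x\ra^{-\beta}$ for some $\beta>n$. Suppose that $H$ has no positive eigenvalue and no zero energy resonance, and that every zero energy eigenfunction $\psi$ satisfies
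\begin{equation}\label{moments}
\int_{\R^n}x^\alpha V(x)\psi(x)\,dx=0,\qquad|\alpha|<k_0.
\end{equation}
If the support of $\chi$ is sufficiently small, then for every $\kappa\ge0$ the operator $W_{low,\kappa}$ extends to a bounded operator on $L^p(\R^n)$ for
\begin{enumerate}[i)]
\item $1\le p<\frac n{2m-k_0}$, if $k_0<2m$;
\item $1\le p<\infty$, if $k_0=2m$;
\item $1\le p\le\infty$, if $k_0=2m+1$.
\end{enumerate}
\end{theorem}

The condition $2k_0>4m-n$ is the same as $k_0\ge2m-\lceil\frac n2\rceil+1$. So Theorem~\ref{thm:main} contains the main theorem of Erdo\u{g}an, Green and LaMaster \cite[Theorem~1.2]{EGL2}, together with its special case \cite[Theorem~1.1]{EGL2}. They take $k_0\ge1$, take $\kappa$ large when $n\ge4m$, and assume $\beta>\max(8m-n,n_\star)+2$, where $n_\star=n+4$ for odd $n$ and $n_\star=n+3$ for even $n$. The case $k_0=0$, $n>4m$ gives the low energy result of \cite{EGL1}, and the case $\Nul=\{0\}$ gives that of \cite{EG2}. Combined with the Born series and high energy estimates of \cite{EG1}, the theorem yields the same ranges of $p$ for $W_\pm$, as in \cite[Corollary~1.4]{EGL2}. Those estimates require more of $V$, and we do not revisit them.

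The $L^p$ theory of wave operators began with Yajima's paper \cite{Y1} on $m=1$. In that case the effect of a zero eigenvalue and of the conditions \eqref{moments} was studied by Goldberg and Green \cite{GG1,GG2} and by Yajima \cite{Y3}. Recently Cheng, Miao and Yao \cite{CMY} obtained a complete classification for $m=1$ and $\beta>n+4$. They show in particular that, among the second moments, only the harmonic ones matter at $p=\infty$. For $m>1$ and $n>2m$ the regular case is due to Erdo\u{g}an and Green \cite{EG1,EG2}. Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2} treat all types of threshold obstruction for $n\le4m$ and $1<p<\infty$. We do not consider resonances or sharpness here.

To our knowledge, \cite{EGL2} contains the only previous proof of the theorem for all $m$, $n$ and $k_0$. That proof expands the inverse of a Birman--Schwinger operator by the Jensen--Nenciu method, with $\lceil\frac n2\rceil+1$ derivatives in the energy and with separate arguments for $n<4m$, $n=4m$ and $n>4m$. The regular terms are handled by the main proposition of \cite{EG2}. The singular terms require further pointwise estimates of oscillatory integrals, region by region.

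We avoid these steps by changing the norm in which dependence on the frequency $\xi$ is measured. Derivatives of the free resolvent kernel grow in $x$. Its norm in the Wiener algebra of the shell $|\xi|\approx h$ does not: it is $O(|x|^{2m-n}+h^{n-2m})$. Since this norm is submultiplicative, the threshold analysis proceeds as if $|\xi|$ were a fixed small number. Since it also dominates every $L^p$ multiplier norm, the result of that analysis can be used directly. The only oscillatory integral to be estimated is the kernel of the half-wave group at unit frequency.

Several ingredients come from earlier work. Wiener algebras were used to construct wave operators by Beceanu \cite{B} and by Beceanu and Schlag \cite{BS}, for $m=1$, $n=3$ and a regular threshold. Reduction to translates of one model operator composed with Fourier multipliers is a method of Yajima, see \cite{Y2,GY}. Trading vanishing moments for powers of $|\xi|$ is central to \cite{GG1,Y3,GY,EGL2}. Rescaling the blocks of an operator before inverting it at a threshold goes back to Jensen and Kato \cite{JK}, and block inversions also appear in \cite{CSWY1,CMY}. The subtraction of the zero energy term at $p=\infty$ follows \cite{EG2}. Our contribution is to carry out the whole argument in the algebra of a single shell. Beyond the stationary representation, we use only textbook facts.

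Section~\ref{sec:prelim} introduces the algebra and deduces Theorem~\ref{thm:main} from two propositions. The first, an $L^p$ estimate for the free resolvent, is proved in Section~\ref{sec:Lp}. The same decomposition gives the one resolvent expansion that we need, in Section~\ref{sec:exp}. Section~\ref{sec:rep} proves the second proposition, a representation of the generalized eigenfunctions.

\section{Preliminaries}\label{sec:prelim}

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $\la f,g\ra=\int fg\,dx$, with no complex conjugation. The letters $h$ and $\nu$ denote integer powers of $2$, with $h\le\frac12$, and constants never depend on them. For a function $F(x,\xi)$, let $RF(\cdot,\xi)=\mR_0^+(|\xi|^{2m})F(\cdot,\xi)$, and put
\[
\Op(F)u(x)=(2\pi)^{-n}\int F(x,\xi)\hat u(\xi)\,d\xi.
\]
Let $e(x,\xi)=e^{ix\cdot\xi}$, so that $\Op(e)$ is the identity.

Suppose that $\hat u\in C_c^\infty(\R^n\setminus\{0\})$. By Stone's formula for $H_0$,
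\[
W_{low,\kappa}u=\Op\big((RV)^\kappa\,\mR_V^+(|\xi|^{2m})V\,(RV)^\kappa e\big)\chi(H_0)u.
\]
The resolvent identity $\mR_V^+V(1+RV)=RV$ holds on $L^\infty$, because $V$ maps $L^\infty$ into $\la x\ra^{-1}L^2$. Hence, if $\varphi(\cdot,\xi)$ is any bounded solution of the Lippmann--Schwinger equation
\begin{equation}\label{LS}
(1+RV)\varphi=e,
\end{equation}
then
\begin{equation}\label{Wrep}
W_{low,\kappa}u=\Op\big((RV)^{2\kappa+1}\varphi\big)\chi(H_0)u.
\end{equation}

Let $\Omega_h=\{h/2\le|\xi|\le2h\}$. The Wiener algebra $\A_h$ consists of the restrictions to $\Omega_h$ of Fourier transforms of integrable functions, with the norm
\[
\|a\|_{\A_h}=\inf\{\|\mu\|_{L^1}:\hat\mu=a\text{ on }\Omega_h\}.
\]
It is a quotient of the convolution algebra $L^1$, hence a commutative Banach algebra, and its norm dominates the supremum norm. Dilation and translation of $\mu$ show that
\[
\big\||\xi|^j\big\|_{\A_h}\les h^j\quad(j\in\mathbb Z),\qquad\|e(x,\cdot)\|_{\A_h}=\|1\|_{\A_h}\les1.
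\]
For functions $F(x,\xi)$ on $\R^n\times\Omega_h$ we write $\|F\|_p$ for the norm in $L^p(\R^n;\A_h)$. Functions of $x$ alone are regarded as constant in $\xi$. The inequalities of H\"older and Young hold in these spaces, with the usual proofs.

If $u\in L^2\cap L^p$ and $\supp\hat u\subset\Omega_h$, then
\begin{equation}\label{mult}
\|a(D)u\|_p\le\|a\|_{\A_h}\|u\|_p,\qquad\|\Op(F)u\|_p\les h^{n/p}\|F\|_p\|u\|_p.
\end{equation}
The first bound is Young's inequality. For the second, $\Op(F)u(x)$ is the value at the origin of the multiplier $F(x,\cdot)$ applied to $u$. It is therefore at most $\|F(x,\cdot)\|_{\A_h}\|u\|_\infty$ in modulus, and $\|u\|_\infty\les h^{n/p}\|u\|_p$ by Bernstein's inequality.

Fix a real radial $\theta\in C_c^\infty(\R^n)$ with $\theta(\eta)=1$ for $|\eta|\le4$ and $\theta(\eta)=0$ for $|\eta|\ge6$. Let $\theta_\nu=\theta(D/\nu)$, acting in $x$. Note that $\theta_\nu=\theta_\nu\theta_{2\nu}$. We measure cancellation of order $\ell\ge0$ by
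\[
[F]_\ell=\|F\|_1+\|F\|_\infty+\sup_\nu\nu^{-\ell}\|\theta_\nu F\|_1.
\]
In particular $[VF]_0\les\|F\|_\infty$.

\begin{prop}\label{prop:Lp}
Let $\ell\ge0$ and $1\le p\le\infty$. If $u\in L^2\cap L^p$ and $\supp\hat u\subset\Omega_h$, then
\[
\|\Op(RF)u\|_p\les h^{\min(n-2m+\ell,\,n/p)}|\log h|\,[F]_\ell\|u\|_p.
\]
\end{prop}

From now on $k=\min(k_0,2m)$, so that $n+2k>4m$.

\begin{prop}\label{prop:rep}
Under the hypotheses of Theorem~\ref{thm:main}, $\Nul$ has a finite basis $\psi_1,\dots,\psi_d$, and $[V\psi_r]_k<\infty$. There is $h_0>0$ such that for $h\le h_0$ equation \eqref{LS} has a solution $\varphi\in L^\infty(\R^n;\A_h)$ with the following properties, for every $\kappa\ge0$.
\begin{enumerate}[i)]
\item $(RV)^{2\kappa}\varphi=g+\sum_rc_r(\xi)\psi_r$, where $\|g\|_\infty\les1$ and $\|c_r\|_{\A_h}\les h^{k-2m}$.
\item If $k_0=2m+1$, then $\|(RV)^{2\kappa+1}\varphi-\Phi e\|_\infty\les h^{1/2}$, where $\Phi$ is an integral operator in $x$, bounded on $L^\infty$ and independent of $h$ and $\xi$.
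\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\chi(|\xi|^{2m})=0$ for $|\xi|\ge h_0/2$. A smooth dyadic partition of unity gives $\chi(H_0)u=\sum_{h\le h_0}u_h$, with $\supp\hat u_h\subset\Omega_h$ and $\|u_h\|_p\les\|u\|_p$. By \eqref{Wrep},
\begin{equation}\label{series}
W_{low,\kappa}u=\sum_{h\le h_0}\Op\big((RV)^{2\kappa+1}\varphi\big)u_h,
\end{equation}
where in each term $\varphi$ is the solution on $\Omega_h$. Apply Proposition~\ref{prop:Lp} to $F=Vg$ with $\ell=0$, and to $F=c_rV\psi_r$ with $\ell=k$. The $L^p$ norm of the term with index $h$ is then at most a constant times
\[
\Big(h^{\min(n-2m,\,n/p)}+h^{\min(n+2k-4m,\,n/p+k-2m)}\Big)|\log h|\,\|u\|_p.
\]
Both exponents are positive when $n/p>2m-k$, and then the series converges in operator norm. This range includes $p=2$, so \eqref{series} persists for all $u\in L^2$. The theorem follows for $p<\infty$.

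Now let $k_0=2m+1$ and $u\in L^2\cap L^\infty$. We have $\Op(\Phi e)u_h=\Phi u_h$, and $\sum u_h$ converges uniformly because $\|u_h\|_\infty\les h^{n/2}\|u\|_2$. By \eqref{mult} and Proposition~\ref{prop:rep}~ii),
\[
\|W_{low,\kappa}u-\Phi\chi(H_0)u\|_\infty\les\sum_{h\le h_0}h^{1/2}\|u\|_\infty.
\]
Thus $\|W_{low,\kappa}u\|_\infty\les\|u\|_\infty$. The adjoint is therefore bounded on $L^1$, and duality provides the extension to all of $L^\infty$.
\end{proof}

\section{Proof of Proposition~\ref{prop:Lp}}\label{sec:Lp}

The operator $R$ is the Fourier multiplier with symbol $(|\eta|^{2m}-|\xi|^{2m}-i0)^{-1}$, where $\eta$ is dual to $x$. Put $\rho_\nu=\theta_\nu-\theta_{\nu/2}$, whose symbol is supported in $2\nu\le|\eta|\le6\nu$. For $\xi\in\Omega_h$ we decompose
\begin{equation}\label{LP}
R=R\theta_h+\sum_{\nu>h}R\rho_\nu.
\end{equation}
Only the first term has a singular symbol. To a symbol $b(\eta,\xi)$ we associate the kernel
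\[
b^\vee(x,y)=(2\pi)^{-2n}\iint e^{ix\cdot\eta-iy\cdot\xi}\,b(\eta,\xi)\,d\eta\,d\xi.
\]
The multiplier $b(D,\xi)$ is convolution in $x$ with $B(x,\xi)=\int b^\vee(x,y)e^{iy\cdot\xi}\,dy$, and
\begin{equation}\label{dict}
\|B(x,\cdot)\|_{\A_h}\le\int|b^\vee(x,y)|\,dy,\qquad\Op(B)u(x)=\int b^\vee(x,y)u(y)\,dy.
\end{equation}

\begin{lemma}\label{lem:sing}
For $\ell$, $p$ and $u$ as in Proposition~\ref{prop:Lp},
\[
\|R\theta_hF\|_\infty\les h^{n-2m+\ell}[F]_\ell,\qquad\|\Op(R\theta_hF)u\|_p\les h^{n-2m+\ell}[F]_\ell\|u\|_p.
\]
\end{lemma}

\begin{proof}
Let $\tau\in C_c^\infty$ equal $1$ for $\frac12\le|\xi|\le2$ and be supported in $\frac13\le|\xi|\le3$. Put
\[
b(\eta,\xi)=\frac{\theta(\eta)\tau(\xi)}{|\eta|^{2m}-|\xi|^{2m}-i0}.
\]
We claim that $K=b^\vee$ has finite Schur norm, that is,
\begin{equation}\label{Schur}
\sup_x\int|K(x,y)|\,dy+\sup_y\int|K(x,y)|\,dx<\infty.
\end{equation}
Choose a real radial $\gamma\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ for $\frac14\le|\eta|\le6$. Then
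\[
b=(1-\gamma(\eta)^2)\,b+\Big[\theta(\eta)\gamma(\eta)\tau(\xi)\frac{|\eta|-|\xi|}{|\eta|^{2m}-|\xi|^{2m}}\Big]\,b_0,\qquad b_0=\frac{\gamma(\eta)\gamma(\xi)}{|\eta|-|\xi|-i0}.
\]
The first term and the factor in brackets belong to $C_c^\infty(\R^{2n})$. Condition \eqref{Schur} holds for Schwartz functions on $\R^{2n}$ and is preserved by convolution with them. It therefore suffices to check it for $b_0^\vee$. Since $(s-i0)^{-1}=i\int_0^\infty e^{-its}\,dt$,
\[
b_0^\vee(x,y)=i\int_0^\infty w_t(x)\overline{w_t(y)}\,dt,\qquad w_t(x)=(2\pi)^{-n}\int e^{ix\cdot\eta-it|\eta|}\gamma(\eta)\,d\eta.
\]
The Fourier transform of surface measure on the unit sphere has the form $\sum_\pm e^{\pm i|x|}\omega_\pm(|x|)$, with $|\omega_\pm^{(j)}(s)|\les\la s\ra^{-\frac{n-1}2-j}$ for all $j$; see \cite[\S1.2]{So}. Passing to polar coordinates and integrating by parts in $|\eta|$ gives $|w_t(x)|\les\la x\ra^{-\frac{n-1}2}\la t-|x|\ra^{-N}$ for every $N$. Since $\la t\ra\les\la x\ra\la t-|x|\ra$, we obtain the familiar bounds
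\[
|w_t(x)|\les\la t\ra^{-\frac{n-1}2}\la t-|x|\ra^{-n-1},\qquad\|w_t\|_1\les\la t\ra^{\frac{n-1}2}.
\]
Hence $\int|b_0^\vee(x,y)|\,dy\les\int_0^\infty\la t-|x|\ra^{-n-1}\,dt\les1$, and likewise with $x$ and $y$ exchanged. This proves \eqref{Schur}.

For $\xi\in\Omega_h$, the symbol of $R\theta_h$ is $h^{-2m}b(\eta/h,\xi/h)$. The associated kernel $h^{2n-2m}K(hx,hy)$ has Schur norm $O(h^{n-2m})$. By \eqref{dict} and Schur's test, $R\theta_h$ is convolution with a function $B(x,\xi)$ such that
\[
\|B\|_\infty+\|\Op(B)\|_{L^p\to L^p}\les h^{n-2m}.
\]
Now $R\theta_hF=B*F'$, where $F'=\theta_{2h}F$ satisfies $\|F'\|_1\les h^\ell[F]_\ell$. Young's inequality gives the first assertion. For the second, let $u_z$ be the result of applying the multiplier $F'(z,\cdot)$ to $u$. Then
\[
\Op(B*F')u(x)=\int[\Op(B)u_z](x-z)\,dz,
\]
and $\int\|u_z\|_p\,dz\le\|F'\|_1\|u\|_p$ by \eqref{mult}. Minkowski's inequality completes the proof.
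\end{proof}

\begin{lemma}\label{lem:ell}
Let $j\ge0$ be an integer, $\ell\ge0$ and $1\le p\le\infty$. For $\nu>h$,
\[
\|G^jR\rho_\nu F\|_p\les\nu^{-2m(j+1)}\min(1,\nu)^{n+\ell-n/p}\,[F]_\ell.
\]
The same bound holds for $G^{j+1}\rho_\nu F$, for every $\nu$.
\end{lemma}

\begin{proof}
If $\nu>h$, then $|\xi|\le\nu$ on $\Omega_h$. So the symbol of $G^jR\rho_\nu$ is $\nu^{-2m(j+1)}b(\eta/\nu,\xi/\nu)$, where
\[
b(\eta,\xi)=\frac{(\theta(\eta)-\theta(2\eta))\,\theta(4\xi)}{|\eta|^{2mj}(|\eta|^{2m}-|\xi|^{2m})}\in C_c^\infty(\R^{2n}).
\]
By \eqref{dict} and scaling, $G^jR\rho_\nu$ is convolution with a function $B$ satisfying $\|B\|_p\les\nu^{n-n/p-2m(j+1)}$. For $\nu>1$ use $\|B*F\|_p\le\|B\|_1\|F\|_p$. For $\nu\le1$ use
\[
\|B*F\|_p=\|B*\theta_{2\nu}F\|_p\le\|B\|_p\|\theta_{2\nu}F\|_1.
\]
For $G^{j+1}\rho_\nu$ the argument is the same, with the symbol $b(\eta,0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lp}]
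Let $s=n-2m+\ell$. By Lemma~\ref{lem:sing}, the first term of \eqref{LP} contributes $O(h^s)[F]_\ell\|u\|_p$. By \eqref{mult} and Lemma~\ref{lem:ell} with $j=0$, the others contribute at most $[F]_\ell\|u\|_p$ times a constant multiple of
\[
h^{n/p}\Big(\sum_{h<\nu\le1}\nu^{s-n/p}+\sum_{\nu>1}\nu^{-2m}\Big)\les h^{\min(s,\,n/p)}|\log h|.\qedhere
\]
\end{proof}

\section{An expansion for the free resolvent}\label{sec:exp}

Let $E=R-G$. If $[F]_\ell<\infty$ and $n+\ell>4m$, we define $G^2F=\sum_\nu G^2\rho_\nu F$. This series converges uniformly by Lemma~\ref{lem:ell}. All the convolutions below are continuous in $x$, so the estimates hold at every point.

\begin{lemma}\label{lem:exp}
Let $j$ and $\ell\ge0$ be integers with $0\le j\le2m$ and $j<n-2m+\ell$. Then, in $L^\infty(\R^n;\A_h)$,
\[
|\xi|^{-j}EF=\begin{cases}O(h^{1/2}[F]_\ell),&j<2m,\\ G^2F+O(h^{1/2}[F]_\ell),&j=2m.\end{cases}
\]
\end{lemma}

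\begin{proof}
Normalize $[F]_\ell=1$ and put $s=n-2m+\ell\ge j+1$. For $\nu>h$ we have $(R-G)\rho_\nu=|\xi|^{2m}GR\rho_\nu$. Hence
\[
EF=R\theta_hF-\sum_{\nu\le h}G\rho_\nu F+|\xi|^{2m}S,\qquad S=\sum_{\nu>h}GR\rho_\nu F.
\]
By Lemmas~\ref{lem:sing} and~\ref{lem:ell} with $p=\infty$, the first two terms are $O(h^s)$. They become $O(h)$ after multiplication by $|\xi|^{-j}$. If $j<2m$, Lemma~\ref{lem:ell} also gives
\[
\big\||\xi|^{2m-j}S\big\|_\infty\les h^{2m-j}\Big(1+\sum_{h<\nu\le1}\nu^{s-2m}\Big)\les h|\log h|.
\]
If $j=2m$, the same identity gives
\[
S-G^2F=|\xi|^{2m}\sum_{\nu>h}G^2R\rho_\nu F-\sum_{\nu\le h}G^2\rho_\nu F.
\]
Since now $s\ge2m+1$, Lemma~\ref{lem:ell} yields
\[
\|S-G^2F\|_\infty\les h^{2m}\Big(1+\sum_{h<\nu\le1}\nu^{s-4m}\Big)+h^{s-2m}\les h|\log h|.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:rep}}\label{sec:rep}

We begin with two standard facts about zero energy. The first also shows that the integrals in \eqref{moments} converge absolutely for $\psi\in\Nul$.

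\begin{lemma}\label{lem:zero}
Let $\psi\in\Nul$ and $f=-V\psi$, so that $\psi=Gf$. Then $[f]_\ell<\infty$ for $0\le\ell\le k_0$, and $\|\la f,e\ra\|_{\A_h}\les h^{k_0}$.
\end{lemma}

\begin{proof}
We first show by induction that $|\psi(x)|\les\la x\ra^{-j}$ for $0\le j\le k_0$. This is clear for $j=0$. If it holds for some $j<k_0$, then $|f(y)|\les\la y\ra^{-\beta-j}$, and the moments of $f$ of order less than $j$ vanish. For $|x|\ge1$, the function $|x-y|^{2m-n}$ differs from its Taylor polynomial of degree $j-1$ at $y=0$ (which is zero if $j=0$) by
\[
O\big(|x|^{2m-n-j}|y|^j+|x-y|^{2m-n}\mathbf 1_{|x-y|<|x|/2}\big).
\]
Integrating against $f$ gives $|\psi(x)|\les|x|^{2m-n-j}+|x|^{2m-\beta-j}\les|x|^{-j-1}$, which closes the induction.

It follows that $\la y\ra^{k_0}f\in L^1$. Let $\Theta$ be the convolution kernel of $\theta_\nu$. The function $\Theta(x-y)$ differs from its Taylor polynomial of degree $k_0-1$ at $y=0$ by a function whose $L^1_x$ norm is $O((\nu|y|)^{k_0})$. By \eqref{moments}, $\|\theta_\nu f\|_1\les\min(1,\nu^{k_0})$, which is the first assertion. The second follows because $\la f,e\ra=\la\theta_hf,e\ra$ on $\Omega_h$.
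\end{proof}

Let $\K$ be the closure, in the operator norm of $L^\infty(\R^n)$, of the finite sums of operators $\la g,\cdot\ra\phi$ with $g\in L^1$ and $\phi\in L^\infty$. The norm of an integral operator on $L^\infty$ is the norm of its kernel in $L^\infty_xL^1_y$. So each $K\in\K$ is a compact integral operator, and it acts on $L^\infty(\R^n;\A_h)$ with a bound independent of $h$.

\begin{lemma}\label{lem:Fred}
We have $GV\in\K$. If $K\in\K$ and $1+K$ is injective on $L^\infty$, then $1+K$ is invertible on $L^\infty(\R^n;\A_h)$, and its inverse belongs to $1+\K$.
\end{lemma}

\begin{proof}
The map $x\mapsto|x-\cdot|^{2m-n}V(\cdot)$ from $\R^n$ to $L^1$ is continuous and tends to zero at infinity. It is therefore a uniform limit of simple functions, so $GV\in\K$. By the Fredholm alternative, $1+K$ is invertible on $L^\infty$. Its inverse $1-(1+K)^{-1}K$ lies in $1+\K$, since $\K$ is stable under left multiplication by bounded operators. This operator acts on $L^\infty(\R^n;\A_h)$, and it inverts $1+K$ there because it does so for each fixed $\xi$.
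\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Let $T=1+GV$. By Lemma~\ref{lem:Fred}, $\Nul=\ker T$ is finite dimensional, and it is stable under conjugation. For real $\psi\in\Nul\setminus\{0\}$ and $f=-V\psi$ we have $\la f,\psi\ra=\la f,Gf\ra>0$. So we may choose a real basis $\psi_1,\dots,\psi_d$ of $\Nul$ such that the functions $f_r=-V\psi_r$ satisfy $\la f_q,\psi_r\ra=\delta_{qr}$. By Lemma~\ref{lem:zero}, $[f_r]_k<\infty$. Put
\[
P=\sum_r\la f_r,\cdot\ra\psi_r,\qquad Q=1-P,\qquad J_j=Q+|\xi|^{-j}P.
\]
Then $P$ is a projection onto $\Nul$, and $J_j^{-1}=J_{-j}$. We have $TP=0$. Also $PT=0$, since $\la f_r,TF\ra=\la f_r+V\psi_r,F\ra=0$ for every $F\in L^\infty$.

We shall invert the rescaled operator $M=J_k(1+RV)J_{2m-k}$ on $L^\infty(\R^n;\A_h)$. Since $1+RV=T+EV$,
\[
M=T+QEVQ+|\xi|^{-k}PEVQ+|\xi|^{k-2m}QEVP+|\xi|^{-2m}PEVP.
\]
The convolution kernel of $E$ is even, so
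\[
PEV=\sum_q\la Ef_q,V\cdot\ra\psi_q,\qquad EVP=-\sum_r\la f_r,\cdot\ra Ef_r.
\]
We apply Lemma~\ref{lem:exp} once to each of the four terms containing $E$. The errors are measured in the operator norm of $L^\infty(\R^n;\A_h)$.
\begin{enumerate}[(a)]
\item Taking $(j,\ell)=(0,0)$ gives $EV=O(h^{1/2})$.

\item Take $(j,\ell)=(k,k)$ and $F=f_q$, which is allowed since $n>2m$. This gives $|\xi|^{-k}PEVQ=L+O(h^{1/2})$, where $L=0$ if $k<2m$, and $L=\sum_q\la G^2f_q,VQ\,\cdot\ra\psi_q$ if $k=2m$.

\item Take $(j,\ell)=(2m-k,k)$ and $F=f_r$, which is allowed since $n+2k>4m$. This gives $|\xi|^{k-2m}QEVP=L'+O(h^{1/2})$, where $L'=0$ if $k>0$, and $L'=-\sum_r\la f_r,\cdot\ra QG^2f_r$ if $k=0$.

\item Take $(j,\ell)=(2m,2k)$, again allowed since $n+2k>4m$, and $F=\tilde f_q*f_r$, where $\tilde f_q(x)=f_q(-x)$. We have $[F]_{2k}<\infty$, because $\theta_\nu F=\theta_\nu\tilde f_q*\theta_{2\nu}f_r$. Moreover $\la f_q,Ef_r\ra=EF(0)$, and by Plancherel's theorem
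\[
G^2F(0)=(2\pi)^{-n}\int|\eta|^{-4m}\overline{\hat f_q(\eta)}\hat f_r(\eta)\,d\eta=\la\psi_q,\psi_r\ra.
\]
Hence $|\xi|^{-2m}PEVP=-\Gamma+O(h^{1/2})$, where $\Gamma=\sum_{q,r}\la\psi_q,\psi_r\ra\la f_r,\cdot\ra\psi_q$.
\end{enumerate}
Altogether,
\[
M=M_0+O(h^{1/2}),\qquad M_0=T+L+L'-\Gamma\in1+\K,
\]
and $M_0$ does not depend on $h$ or $\xi$. At least one of $L$ and $L'$ is zero, so $M_0$ is triangular with respect to the splitting $L^\infty=\ran Q\oplus\ran P$. Its diagonal blocks are $T$ on $\ran Q$ and $-\Gamma$ on $\ran P$. The first is injective because $\ker T=\ran P$. The second is injective because $\Gamma$ is given by the Gram matrix of the $\psi_r$ in $L^2$. By Lemma~\ref{lem:Fred} and a Neumann series, there is $h_0>0$ such that
\[
M^{-1}=M_0^{-1}+O(h^{1/2}),\qquad h\le h_0.
\]

By Lemma~\ref{lem:zero}, $J_ke=Qe+O(h^{k_0-k})$. So $\Psi=M^{-1}J_ke$ satisfies $\|\Psi\|_\infty\les1$, and
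\[
\varphi=J_{2m-k}\Psi=Q\Psi+\sum_r|\xi|^{k-2m}\la f_r,\Psi\ra\psi_r
\]
solves \eqref{LS}. This proves i) for $\kappa=0$. For general $\kappa$, iterating \eqref{LS} gives
\[
(RV)^{2\kappa}\varphi=\varphi-\sum_{0\le j<2\kappa}(-RV)^je.
\]
The sum can be absorbed into $g$, since $RV=GV+O(h^{1/2})$ by (a).

Finally, if $k_0=2m+1$, then $k=2m$ and $\varphi=\Psi=M_0^{-1}Qe+O(h^{1/2})$. Using (a) once more, we obtain ii) with $\Phi=(GV)^{2\kappa+1}M_0^{-1}Q\in\K$.
\end{proof}

\end{document}
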